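# Plesník's problem for digraphs: a linear threshold and a second extremal family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plesník asked in 1984 for the maximum average distance of a digraph of order $n$ and diameter $d$. Cambie proved that a blown-up directed cycle is the unique extremal digraph when $n\ge 4d^3$. We show that $n\ge 7d$ suffices. We also solve the problem exactly for $n\le(1+c)d$, where $c>0$ is an absolute constant. In that range a directed ladder is extremal up to order $d+\sqrt d+O(1)$, after which the blown-up cycle takes over. For all $n$ and $d$, the average distance is at most $nd/(n+d-1)$.

## 1 Introduction

The total distance $W(D)$ of a strong digraph $D$ is the sum of the distances over all ordered pairs of vertices. Its average distance is $\mu(D)=W(D)/(n^2-n)$. Plesník [4] found the minimum of these parameters for given order $n$ and diameter $d$, and asked for the maximum, both for graphs and for digraphs. See [3] for a survey.

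For graphs of fixed diameter, Cambie [1] determined the order of magnitude of $d-\mu$. Recently Cambie, Jooken and Nadjafi-Arani [2] gave algorithms and precise asymptotics for trees. Their examples suggest that the extremal graphs have no simple description.

For digraphs a simple description is known when $n$ is very large. Let $DP_{n,d}$ be the directed cycle of length $d$ with one vertex blown up to an independent set of size $n-d+1$. Writing $k=n-d-1$, we have
$$W(DP_{n,d})=dn^2-d^2n+\frac{(d-1)d^2}{2}=d\binom n2+d\binom{k+2}{2}.$$
By [1, Theorem 5.1], this is the unique extremal digraph if $n\ge4d^3$. The same paper constructs digraphs $DC_{n,d}$ that do better when $k$ is less than about $\sqrt d$. It asks in Question 6.2 for the least order $f(d)$ from which $DP_{n,d}$ is the unique extremal digraph, and for the extremal digraphs of smaller order. We know of no later progress on this question.

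Our first result replaces the cubic threshold by a linear one.

**Theorem 1.1.** *Let $d\ge2$ and $n\ge7d$. Every digraph $D$ of order $n$ and diameter at most $d$ satisfies $W(D)\le W(DP_{n,d})$, with equality only if $D\cong DP_{n,d}$.*

For small orders a second family appears. For $1\le k\le d-1$, the *directed ladder* $DL_{n,d}$ consists of

- a directed cycle $u_0u_1\dots u_d$,
- a directed path $u_0\ell_1\dots\ell_ku_{k+1}$ through $k$ new vertices, and
- arcs in both directions between $\ell_i$ and $u_i$, for $1\le i\le k$.

It is a modification of $DC_{n,d}$, and its total distance is larger by $(k-1)^2$.

**Theorem 1.2.** *Let $c=10^{-8}$ and $1\le k=n-d-1\le cd$. The maximum total distance of a digraph of order $n$ and diameter at most $d$ is*
$$\max\left\{d\binom n2+d\binom{k+2}2,\ (d+1)\binom n2-k(d-k)\right\}.$$
*The two values belong to $DP_{n,d}$ and $DL_{n,d}$ respectively, and no other digraph is extremal.*

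The ladder is strictly better exactly when $(d-3)k^2+(3d-1)k<d^2-d$. So the transition occurs at $k=\sqrt d-\frac32+o(1)$.

These theorems fall short of a complete solution: the orders with $(1+c)d+1<n<7d$ remain open. There our last result determines the maximum up to a factor $1.08+o(1)$.

**Theorem 1.3.** *Every digraph of order $n>d$ and diameter at most $d$ satisfies*
$$\mu(D)\le\frac{nd}{n+d-1}.$$

Equality holds for the directed cycle of order $d+1$.

As in [1], we measure how far the distances fall short of $d$, and we start from a vertex for which this deficit is smallest. The new ingredient in Section 2 is an inequality along a breadth-first search tree. It shows that one vertex with a small deficit forces large deficits at the others. This gives Theorem 1.3 at once, and Theorem 1.1 follows in Section 3 by estimating the slack.

Section 4 uses a different idea. When $n$ is close to $d$, an extremal digraph has no strong subdigraph of intermediate order. It therefore consists of small clusters along one long cycle, and its distances can be counted exactly.

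### 1.1 Notation

Throughout, $d\ge2$ and $D=(V,A)$ is a digraph of order $n\ge d+1$ and diameter at most $d$. Paths, walks and cycles are directed. We put
$$k=n-d-1,\qquad b=\binom d2,\qquad B_r(v)=\{y\in V: d(v,y)\le r\}.$$

In a strong digraph, the vertices outside a nonempty set $X$ can be listed so that the $i$-th is at distance at most $i$ from $X$. In particular,
$$|B_{r+1}(v)|\ge\min\{n,|B_r(v)|+1\}.\tag{1}$$

The *deficit* of an ordered pair of distinct vertices is $\delta(u,v)=d-d(u,v)\ge0$. For sets $X$ and $Y$, let $\delta(X,Y)$ be the sum of the deficits of such pairs in $X\times Y$. The *excess* of a vertex $v$ is
$$x(v)=\delta(v,V)-b=\sum_{r=1}^{d-1}\bigl(|B_r(v)|-r-1\bigr).\tag{2}$$
Each term of this sum is nonnegative by (1). Since $W(D)=dn(n-1)-\delta(V,V)$, we have
$$W(DP_{n,d})-W(D)=\delta(V,V)-b(2n-d)=\sum_{v\in V}x(v)-b(k+1).\tag{3}$$

Adding an arc strictly decreases the total distance. So if $D$ has a strong spanning subdigraph with the same total distance, the two are equal.

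## 2 A general upper bound

Fix a vertex $u$ and a breadth-first search out-tree $T$ rooted at $u$. Let $j(v)=d(u,v)$ be the depth of $v$, and let $T_v$ consist of $v$ and its descendants. Put
$$\tau(v)=\delta(v,T_v),\qquad G(v)=\delta(v,V\setminus T_v)-\binom{j(v)}2 .$$
We call $G(v)$ the *gain* at $v$.

**Lemma 2.1.** *Every gain is nonnegative, and*
$$\delta(V,V)=(d-1)\sum_{y\in V}d(u,y)+\sum_{v\in V}G(v).\tag{4}$$
*Consequently,*
$$W(DP_{n,d})-W(D)=\sum_{v\in V}G(v)-b-(d-1)x(u).\tag{5}$$

*Proof.* Every vertex of $T_v$ is at distance at most $d-j(v)$ from $v$. At least $j(v)$ vertices lie outside $T_v$, namely the ancestors of $v$. List the vertices outside $T_v$ so that the $i$-th is at distance at most $i$ from $T_v$. Its deficit from $v$ is then at least $j(v)-i$. Summing over $1\le i\le j(v)$ gives $G(v)\ge0$.

A vertex $y$ has one ancestor at each distance $1,\dots,j(y)$. Hence
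$$\sum_v\left(\tau(v)+\binom{j(v)}2\right)=\sum_y\left(dj(y)-\binom{j(y)+1}2+\binom{j(y)}2\right)=(d-1)\sum_y j(y),$$
which is (4). Substituting $\sum_yj(y)=d(n-1)-b-x(u)$ and using (3) gives (5). ∎

*Proof of Theorem 1.3.* Drop the gains in (4) and average over $u$. This gives
$$dn(n-1)-W(D)\ge\frac{(d-1)W(D)}{n},$$
which rearranges to the claim. ∎

To compare this bound with the construction, put $z=d/n$. Theorem 1.3 implies $W(D)\le dn^2/(1+z)$, while $W(DP_{n,d})=dn^2(1-z+z^2/2)-d^2/2$. Since $(1+z)(1-z+z^2/2)\ge 25/27$ on $[0,1]$, we always have
$$W(D)\le\tfrac{27}{25}\left(W(DP_{n,d})+\tfrac{d^2}2\right).$$

## 3 An extremal upper bound for linear order

In this section $n\ge7d$. Choose the root $u$ with the smallest excess, and write $x=x(u)$. Let $x'\ge x$ be the smallest excess of a vertex other than $u$. By (5), we have to find a total gain of $b+(d-1)x$.

Take a longest path of $T$ starting at $u$, and extend its vertex set arbitrarily to a set $K$ of $d+1$ vertices. Let $S=V\setminus K$, so that $|S|=k$.

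**Lemma 3.1.** *We have $\sum_{v\in S}G(v)\ge(2d-1)x'$.*

*Proof.* Let the chosen path have length $R$. Its vertices other than $u$ have depths $1,\dots,R$, and the remaining $d-R$ vertices of $K$ have depth at most $R$. So $\delta(u,K)\ge b$, and therefore
$$\sum_{v\in S}(d-j(v))\le x\le x'.\tag{6}$$

Since $\binom{j(v)}2\le b$, we have $G(v)\ge x(v)-\tau(v)$. For $v\in S$ it follows that
$$G(v)\ge x'-\min\{\tau(v),x'\}.$$

Let $E_i$ be the sum of $\min\{\tau(v),x'\}$ over the vertices of $S$ at depth $d-i$. Vertices at depth $d$ are leaves, so $E_0=0$. Subtrees rooted at the same depth are disjoint, so $E_i\le dn$. By (6), $\sum_i iE_i\le x'^2$. Hence
$$\Bigl(\sum_{i\ge1}E_i\Bigr)^2\le2\sum_{i\ge 1}E_i\sum_{l=1}^iE_l\le2dn\sum_{i\ge 1} iE_i\le2dn\,x'^2 .$$
Thus $\sum_{v\in S}G(v)\ge x'(k-\sqrt{2dn})$. Finally, $n-\sqrt{2dn}\ge(1-\sqrt{2/7})\,n\ge3d$, so $k-\sqrt{2dn}\ge2d-1$. ∎

*Proof of Theorem 1.1.* If $x'\ge d/2$, then Lemma 3.1 gives a total gain of at least $dx'+(d-1)x>b+(d-1)x$, and the inequality is strict.

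So assume $x'<d/2$, and put $t=d-1-x'\ge(d-1)/2$. By (1) and (2), every vertex $v$ with $x(v)\le x'$ satisfies
$$|B_r(v)|=r+1\ \text{ for } r\le t,\qquad |B_{d-1}(v)|\le d+x'.\tag{7}$$
Indeed, if one term of (2) is positive, then so are all later terms.

Take $w\ne u$ with $x(w)=x'$. List $B_t(u)$ as $u=p_0,\dots,p_t$ and $B_t(w)$ as $w=q_0,\dots,q_t$, in order of distance. Put $q=q_t$. At least $6d$ vertices lie outside $B_t(w)$. Each is reached from $w$ through $q$, and so is at distance at most $d-t$ from $q$.

If $d(u,q)<t$, then all these vertices lie in $B_{d-1}(u)$, contradicting (7). Hence $d(u,q)\ge t$. In particular $u\notin B_t(w)$, and so
$$d(q,u)\le d-t.\tag{8}$$

Suppose first that $q\ne p_t$. Then $j(q)\ge t+1$, so every vertex of $T_q$ is at distance at most $d-t-1$ from $q$. Thus $T_q\subseteq B_{d-1}(w)$. By (7), $|T_q|<3d/2$, and so $\tau(q)\le3b$. On the other hand, $x(q)\ge6dt-b\ge5b$. Therefore
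$$G(q)\ge x(q)-\tau(q)\ge2b>b+(d-1)x,$$
and the inequality is again strict.

Now suppose that $q=p_t$. For $1\le i\le t$, the vertices outside $T_{p_i}$ are $p_0,\dots,p_{i-1}$. By (8), $d(p_i,p_l)\le d-i+l$ for $l<i$. Consequently
$$G(p_i)\ge\binom{i+1}2-\binom i2=i.$$
The vertices $p_1,\dots,p_t$ lie in $K$, and $\sum_{i=1}^ti\ge b-(d-1)x'$. Adding the gain from Lemma 3.1, we obtain
$$\sum_vG(v)\ge b+dx'\ge b+(d-1)x+x'.$$
This proves $W(D)\le W(DP_{n,d})$.

Suppose that equality holds. Then $x=x'=0$ and $t=d-1$, and the gain vanishes on $L=V\setminus\{p_1,\dots,p_{d-1}\}$. The vertices of $L\setminus\{u\}$ have depth $d$, so their excess equals their gain and is zero. Together with (8), their depth also shows that $p_{d-1}$ has an arc to every vertex of $L$.

Any vertex of $L\setminus\{u\}$ can now play the role of $w$, and then $q_{d-1}=p_{d-1}$. The vertex $q_1$ reaches at least $6d$ vertices within $d-1$ steps, so it has positive excess and is not in $L$. Since $d(q_1,p_{d-1})=d-2$, we get $q_1=p_1$. So every vertex of $L$ has an arc to $p_1$. Hence $D$ contains $DP_{n,d}$ and is equal to it. ∎

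## 4 The extremal digraphs of small order

Write $\rho(u,v)=d(u,v)+d(v,u)$. This is the length of a shortest closed walk through $u$ and $v$, and $W(D)$ is the sum of $\rho$ over all unordered pairs.

**Proposition 4.1.** *The digraph $DL_{n,d}$ has diameter $d$ and total distance $(d+1)\binom n2-k(d-k)$.*

*Proof.* Give $u_i$ and $\ell_i$ position $i$ modulo $d+1$. The arcs between $u_i$ and $\ell_i$ preserve the position, and all other arcs increase it by one.

The distance between vertices in different positions is therefore the forward difference of their positions, with the following exceptions. For $1\le i<j\le k$, one additional step is needed from $u_i$ to $\ell_j$ and from $\ell_i$ to $u_j$. Since $\rho(u_i,\ell_i)=2$, the total distance is $(d+1)\binom n2+k(k-1)-k(d-1)$. ∎

For the rest of this section, assume that $1\le k\le cd$ and $W(D)\ge W(DP_{n,d})$. In particular $d\ge10^8$. Put $\eta=1/100$.

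### 4.1 Clusters along a cycle

**Lemma 4.2.** *No strong subdigraph of $D$ has order between $\eta d$ and $(1-\eta)d$ inclusive.*

*Proof.* Suppose that $H$ is such a subdigraph, of order $h$. Put $m=\lfloor\eta d/4\rfloor$, and choose $m$ vertices outside $H$ at distance at most $m$ from $H$.

For a chosen vertex $y$, take $z\in H$ with $d(z,y)\le m$. As $H$ is strong, at least $h/2$ vertices $v\in H$ satisfy $d(v,z)\le h/2$. These satisfy $d(v,y)\le h-1$. So if $m_v$ is the number of chosen vertices in $B_{h-1}(v)$, then
$$\sum_{v\in H}m_v\ge \frac{mh}2.$$

For $v\in H$, the ball $B_{h-1}(v)$ also contains $H$. By (1), $|B_r(v)|\ge r+1+m_v$ whenever $h-1\le r\le d-m$. There are at least $\eta d/2$ such values of $r$. Hence
$$\sum_vx(v)\ge\frac{mh}2\cdot\frac{\eta d}2\ge\frac{\eta^3d^3}{20}>cd^3\ge b(k+1),$$
contradicting (3). ∎

Call a strong subdigraph *small* if it has fewer than $\eta d$ vertices; a single vertex counts as strong. By Lemma 4.2, the union of two intersecting small subdigraphs is small. So the maximal small subdigraphs partition $V$. We call them *clusters*.

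An arc between different clusters lies on a cycle of length at most $d+1$, and this cycle is not small. Let $C=u_0u_1\dots u_{g-1}$ be a shortest cycle that is not small, with indices taken modulo $g$. From now on, let $S=V\setminus V(C)$. We have
$$(1-\eta)d<g\le d+1,\qquad |S|+1\le2\eta d.$$
Write $d_C$ for the distance along $C$.

A closed walk of length less than $g$ decomposes into small cycles. This gives the key property:

> (∗) Every closed walk of length less than $g$ lies in a single cluster.

Let $y\in S$. An *entry* of $y$ is a path from some $u_e$ to $y$ whose other vertices lie in $S$. An *exit* is such a path from $y$ to some $u_f$. Both have length less than $2\eta d$.

An exit, the path along $C$ from $u_f$ to $u_e$, and an entry together form a strong subdigraph. By Lemma 4.2, either $d_C(u_f,u_e)<\eta d$ or $d_C(u_f,u_e)>(1-3\eta)d$. We may therefore represent the indices of all entries and exits of $y$ by integers so that always
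$$|e-f|\le4\eta d.$$
The indices of two entries then differ by at most $8\eta d$.

Fix an entry, with index $e$ and length $a$, that minimises $\alpha=e+a$. Fix an exit, with index $f$ and length $a'$, that maximises $\beta=f-a'$. All these quantities depend on $y$.

**Lemma 4.3.** *For $e-g<j\le e$, either $d(u_j,y)=\alpha-j$, or*
$$d(u_j,y)\le\alpha-j-(g-12\eta d).$$

In the second case we call $u_j$ *early* for $y$. An early vertex saves at least $0.8d$ steps, and its distance to $y$ is less than $14\eta d$. Reversing all arcs gives the corresponding statement for distances from $y$.

*Proof.* Following $C$ and the fixed entry shows that $d(u_j,y)\le\alpha-j$. A shortest path from $u_j$ to $y$ ends with an entry, say with index $\bar e$ and length $\bar a$. The number $\bar\alpha=\bar e+\bar a$ satisfies $\alpha\le\bar\alpha\le\alpha+10\eta d$.

Suppose that $d(u_j,u_{\bar e})=d_C(u_j,u_{\bar e})$. Then $d(u_j,y)\equiv\bar\alpha-j\pmod g$. So this distance is either at least $\bar\alpha-j\ge\alpha-j$, or at most $\bar\alpha-j-g$. In both cases the lemma holds.

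Otherwise, a shortest path from $u_j$ to $u_{\bar e}$, followed by the path along $C$ back to $u_j$, is a closed walk of length less than $g$. By (∗) it lies in a cluster. Thus $d(u_j,y)<3\eta d$, and $j\equiv\bar e+i\pmod g$ for some $0<i<\eta d$.

We cannot have $j=\bar e+i$, since that would give $\alpha-j<\bar a\le d(u_j,y)$. So $j=\bar e+i-g$. Then $\alpha-j\ge g-9\eta d$, and the second alternative holds. ∎

### 4.2 The cycle has length at most $d$

**Lemma 4.4.** *If $g\le d$, then $W(D)\le W(DP_{n,d})$. For $k\ge2$, equality holds only if $D\cong DP_{n,d}$.*

*Proof.* Put $\gamma=d-g$, so $0\le\gamma<\eta d$. Fix $y\in S$, and let $m$ be the number of its early vertices.

The numbers $\alpha-j$ in Lemma 4.3 are $a,\dots,a+g-1$. Those exceeding $d$ must belong to early vertices, so $a-1\le m+\gamma$. The lemma also gives
$$\delta(C,y)\ge\sum_{i=0}^{g-1}(d-a-i)+0.8dm=b-\binom\gamma2-g(a-1)+0.8dm .$$
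The internal vertices of the fixed entry show that $\delta(S,y)\ge0.98d(a-1)$. Combining these three inequalities,
$$\delta(C,y)+\tfrac12\delta(S,y)\ge b-\gamma d+0.29dm.\tag{9}$$
The analogous bound holds for $\delta(y,C)+\frac12\delta(y,S)$.

Following $C$ gives $\delta(C,C)\ge g\bigl(b-\binom{\gamma+1}2\bigr)$. Summing all these bounds, we find
$$\delta(V,V)\ge g\left(b-\binom{\gamma+1}2\right)+|S|(2b-2\gamma d)=b(2n-d)+\gamma\left(b-\frac{g(\gamma+1)}2-2d|S|\right).$$
The last bracket is positive. By (3), the inequality follows, and it is strict unless $\gamma=0$.

Suppose that equality holds. Then $\gamma=0$, and (9) and its analogue force $m=0$ and $a=a'=1$ for every $y\in S$, as well as $\delta(S,S)=0$. So $S$ is independent, and each $y\in S$ has a unique in-neighbour $u_{e(y)}$ and a unique out-neighbour $u_{f(y)}$. For distinct $y,y'\in S$,
$$d=d(y,y')=2+d_C(u_{f(y)},u_{e(y')}).$$
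Thus $e(y')\equiv f(y)-2\pmod d$. Since $|S|=k+1\ge3$, all vertices of $S$ have the same out-neighbour $u_f$ and the same in-neighbour $u_{f-2}$. Hence $D$ contains $DP_{n,d}$ and is equal to it. ∎

### 4.3 The cycle has length $d+1$

Now assume that $g=d+1$, so $|S|=k$. Every entry and exit then has length at most $k$.

**Lemma 4.5.** *For each $y\in S$ we have $\beta\le\alpha$, and the cluster of $y$ contains $u_\beta,\dots,u_\alpha$.*

*Proof.* Let $Z_y$ be the closed walk that takes the fixed exit, follows $C$ from index $f$ to index $e+g$, and returns along the fixed entry. Its length is $g+\alpha-\beta$. It has too many vertices to lie in a cluster, so $\alpha\ge\beta$ by (∗). Also $\alpha-\beta\le8\eta d$.

Let $\beta\le j\le\alpha$. If $j\le e$, then $d(u_j,y)\le\alpha-j\le8\eta d$. If $j>e$, then $\alpha-(j-g)>d$, so $u_j$ is early. In both cases $d(u_j,y)<14\eta d$. By symmetry $d(y,u_j)<14\eta d$, and (∗) finishes the proof. ∎

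**Lemma 4.6.** *If $g=d+1$, then $W(D)\le W(DL_{n,d})$, with equality only if $D\cong DL_{n,d}$.*

*Proof.* Put $\xi(v,w)=\rho(v,w)-g$. By Proposition 4.1, we have to show that the sum of $\xi$ over all unordered pairs is at most $k(k+1-g)$. Pairs of vertices on $C$ have $\xi\le0$.

Every cluster meets $C$ by Lemma 4.5. Call a cluster *regular* if it has exactly one vertex on $C$ and at most one in $S$, and *irregular* otherwise. A vertex of $S$ is regular if its cluster is.

*Irregular clusters.* Consider an irregular cluster with $p$ vertices on $C$ and $q$ in $S$, and put $s=p+q$. We charge it with three kinds of pairs.

1. The pairs inside the cluster. Each has $\xi\le2s-g$.
2. The pairs $\{y,u_j\}$ with $y\in S$ in the cluster and $u_j$ outside it. If $u_j$ lies on $Z_y$, then $\xi\le\alpha-\beta\le p-1$. At most $2k$ vertices of $C$ are missed by $Z_y$, since $f-e\le a+a'\le2k$. For those, going around $C$ with a detour to $y$ gives $\xi\le2s$.
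3. The pairs $\{y,y'\}\subseteq S$ with $y$ in the cluster and $y'$ in another cluster of order at most $s$. Going around $C$ with two detours gives $\xi\le4s$.

Every pair containing an irregular vertex of $S$ is charged in this way, as is every pair of vertices of $C$ in a common cluster. A pair that qualifies for two clusters is charged to only one of them. The total charge of our cluster is at most
$$\binom s2(2s-g)+q\bigl((p-1)g+8ks\bigr)\le-qg-\left(\binom p2+\binom q2\right)g+s^3+8ks^2 .$$
For an irregular cluster, $\binom p2+\binom q2\ge s^2/9$. Moreover $s+8k<g/9$. So the charge is strictly less than $-qg$, and hence less than $q(k+1-g)$.

*Regular vertices.* Let $y\in S$ be regular, with cluster $\{y,u_i\}$. Then $y$ and $u_i$ are joined in both directions, and $\alpha=\beta=i$. We call $i$ the position of $y$.

The closed walk $Z_y$ has length $g$. It is a cycle, since otherwise it would split into two shorter closed walks and lie in a cluster. It contains $a+a'-1$ vertices of $S$, and it misses the same number of vertices of $C$, namely those with $e<j<f$.

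We have $\xi(y,u_i)=2-g$, and $\xi(y,u_j)\le0$ for $u_j$ on $Z_y$. For $e<j<i$, follow $C$ from $u_j$ to $u_i$, step to $y$, take the exit and return along $C$. This closed walk has length $g+1$. The case $i<j<f$ is symmetric. Therefore
$$\sum_{v\in V(C)}\xi(y,v)\le2-g+\bigl|(Z_y\cap S)\setminus\{y\}\bigr|.\tag{10}$$

We also record the following fact.

> (†) For $e<j<f$, the vertex $z$ of $Z_y$ that is $j-e$ steps after $u_e$ lies in the cluster of $u_j$.

Indeed, $Z_y$ provides an entry and an exit of $z$ showing that $\alpha(z)\le j\le\beta(z)$. So Lemma 4.5 applies.

Now let $y$ and $y'$ be distinct regular vertices. If $y'\in Z_y$ or $y\in Z_{y'}$, then $\xi(y,y')\le0$. Suppose that neither holds, and name the two vertices so that their positions satisfy $i<i'\le i+g/2$.

By (†), we have $i'\ge f(y)$. Otherwise $Z_y$ would contain a vertex of $S$ in the cluster of $u_{i'}$, and this could only be $y'$. So we can take the exit of $y$, follow $C$ to $u_{i'}$ and step to $y'$, which uses $i'-i+1$ arcs. Returning along the exit of $y'$, the cycle $C$ and the entry of $y$ uses $g-(i'-i)$ arcs. Hence $\xi(y,y')\le1$.

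In all cases, writing $[\,\cdot\,]$ for an indicator,
$$\xi(y,y')+[y'\in Z_y]+[y\in Z_{y'}]\le2,\tag{11}$$
with equality only if $y'\in Z_y$ and $y\in Z_{y'}$.

Suppose there are $k_0$ regular vertices in $S$. By (10) and (11), their pairs with each other and with $C$ contribute at most
$$k_0(2-g)+k_0(k_0-1)+k_0(k-k_0)=k_0(k+1-g).$$
Adding the charges of the irregular clusters gives the required bound $k(k+1-g)$.

If equality holds, then all clusters are regular, and by (11) the cycle $Z_y$ contains all of $S$. By (†), $C$ and $Z_y$ together with the arcs inside the clusters form a copy of $DL_{n,d}$. So $D\cong DL_{n,d}$. ∎

*Proof of Theorem 1.2.* An extremal digraph $D$ has total distance at least that of both $DP_{n,d}$ and $DL_{n,d}$, so the results of this section apply to it.

If $g=d+1$, then $D\cong DL_{n,d}$ by Lemma 4.6. If $g\le d$, then Lemma 4.4 gives $W(D)=W(DP_{n,d})\ge W(DL_{n,d})$. This excludes $k=1$, where the ladder is strictly better. So $k\ge2$, and $D\cong DP_{n,d}$. ∎

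## 5 Conclusion and open problems

Theorem 1.1 shows that the threshold in [1, Question 6.2] satisfies $f(d)\le7d$, so $f(d)=\Theta(d)$. Theorem 1.2 identifies the digraphs that take over just above order $d+1$, and the exact order at which they stop being optimal. We have not optimised the constants $7$ and $c$.

In the remaining range, Theorem 1.1 cannot be reached by Lemma 3.1 alone: its gain is too small when few vertices lie off a longest path. The cluster structure of Section 4 is also unavailable, as it needs the total excess to be a small multiple of $d^3$. We nevertheless expect that no third family occurs.

**Conjecture 5.1.** *For large $d$ and all $n\ge d+2$, every digraph of order $n$ and diameter $d$ with maximum total distance is isomorphic to $DP_{n,d}$ or $DL_{n,d}$.*

This would give $f(d)=d+\sqrt d+O(1)$. Some restriction on $d$ is needed, because further extremal digraphs exist for $d\le4$ and $n=d+2$; see [1, Section 6].
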